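\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\eps{\varepsilon}
\def\pa{\partial}
\def\na{\nabla}
\def\vphi{\varphi}
\def\RR{{\mathbb R}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stability of traveling waves for a boundary reaction]{A sharp stability theorem for the traveling waves of a boundary reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the heat equation in a half plane with a Lipschitz boundary reaction $f$ of ignition type, for which Caffarelli, Mellet and Sire constructed a traveling wave. We show that this wave is always unique, and we bound its speed $c$ from both sides with optimal constants. Our main result is that the wave attracts, up to a shift, every solution which ignites and whose initial temperature decays exponentially ahead, provided $f'\geq -c/2$ near the burnt state. The convergence is exponential if $c/2$ can be replaced by a smaller constant, and it can fail for every larger one.
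\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $\RR^2_+=\{(x,y)\,;\,y>0\}$. This paper is concerned with the large time behavior of the solutions of
\begin{equation}\label{eq:model}
\begin{cases}
\pa_t u-\Delta u=0 & \text{in } \RR^2_+\times(0,\infty),\\
\pa_\nu u=-f(u) & \text{on } \pa\RR^2_+\times(0,\infty).
\end{cases}
\end{equation}
Here $1-u$ is the temperature above a burning surface, and $u=0$ is the burnt state. Our standing assumption is that of Caffarelli, Mellet and Sire \cite{CMS}: for some $\alpha\in(0,1)$,
\begin{equation}\label{eq:f}
f \text{ is Lipschitz on } \RR,\qquad f>0 \text{ in } (0,\alpha),\qquad f=0 \text{ elsewhere}.
\end{equation}
We set $M=\int_0^1 f$. A traveling wave is a solution $v(x-ct,y)$ whose profile is bounded and satisfies
\begin{equation}\label{eq:TW}
\begin{cases}
\Delta v+c\,\pa_x v=0 & \text{in } \RR^2_+,\\
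\pa_\nu v=-f(v) & \text{on } \pa\RR^2_+,\\
v(-\infty,y)=0,\quad v(+\infty,y)=1 & \text{for all } y\geq0.
\end{cases}
\end{equation}
The main theorem of \cite{CMS} states that, under \eqref{eq:f}, problem \eqref{eq:TW} has a solution with $c>0$ which is non-decreasing in $x$ and in $y$. It also estimates $1-v(x,0)$ as $x\to+\infty$. The proof is based on the functions
\[
\erf(\sqrt c\,U),\qquad U(x,y)=\mathrm{Re}\,(x+iy)^{1/2},
\]
where $\erf(z)=1-\erfc(z)=\frac{2}{\sqrt\pi}\int_0^ze^{-s^2}ds$. For $c=2M$, this is a traveling wave of the free boundary problem that one expects in the high activation energy limit, that is when $f$ is replaced by $f_\delta(u)=\delta^{-1}f(u/\delta)$ and $\delta\to0$.

We ask whether the wave of \cite{CMS} describes the solutions of the Cauchy problem. We consider measurable initial data such that
\begin{equation}\label{eq:data}
0\leq u_0\leq1,\qquad 1-u_0(x,y)\leq Ce^{-\lambda x}\quad\text{for some } C,\lambda>0.
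\end{equation}
Nothing is required as $x\to-\infty$ or $y\to\infty$, so both step functions and compactly supported temperatures are allowed. We say that $u$ \emph{ignites} if $u(t,\cdot)\to0$ locally uniformly as $t\to\infty$. Given $\alpha'<\alpha$, this happens as soon as $u_0\leq\alpha'$ on a large enough half disc centered on the boundary (Lemma \ref{lem:ignite}).

\subsection{Main results}
We begin with the wave itself.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:f}. There is exactly one $c\in\RR$ for which \eqref{eq:TW} has a bounded solution, and exactly one such solution with $v(0,0)=\alpha$. Furthermore,
\begin{equation}\label{eq:speed}
2\int_0^\alpha f(s)\,ds<c<2\int_0^\alpha\frac{f(s)}{(1-s)^2}\,ds
\end{equation}
and
\begin{equation}\label{eq:profile}
0\leq v-\erf(\sqrt c\,U)\leq\alpha\erfc(\sqrt c\,U)\qquad\text{in }\RR^2_+.
\end{equation}
\end{theorem}

For the wave $(c_\delta,v_\delta)$ associated with $f_\delta$, $0<\delta\leq1$, this gives
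\[
2M<c_\delta<\frac{2M}{(1-\alpha\delta)^2},\qquad \big\|v_\delta-\erf(\sqrt{2M}\,U)\big\|_{L^\infty(\RR^2_+)}=O(\delta).
\]
So the high activation energy limit holds for the waves, with a rate, and neither factor $2$ in \eqref{eq:speed} can be improved.

Stability depends on how the speed $c$ compares with the slope of $f$ near the burnt state. For $\kappa>0$, consider the condition
\begin{equation}\tag{H$_\kappa$}
s\mapsto f(s)+\kappa s\ \text{ is non-decreasing on } [0,\rho] \text{ for some }\rho>0.
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:f} and $(\mathrm H_{c/2})$. Let $u$ be a solution of \eqref{eq:model}, \eqref{eq:data} which ignites. Then there exists $x_0\in\RR$ such that, for every $\delta>0$,
\begin{equation}\label{eq:conv}
\sup_{x\geq\delta t,\ y\geq0}|u(t,x,y)-v(x-ct-x_0,y)|\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}
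If $(\mathrm H_\kappa)$ holds for some $\kappa<c/2$, there are also $C,\mu>0$ such that
\begin{equation}\label{eq:exp}
\sup_{x\geq(c-\mu)t,\ y\geq0}|u(t,x,y)-v(x-ct-x_0,y)|\leq Ce^{-\mu t}.
\end{equation}
\end{theorem}

Both conclusions hold whenever $f$ is $C^1$ on some interval $[0,\rho]$, since then $f'(0)\geq0$. They also hold when $f$ is non-decreasing near $0$ and, by \eqref{eq:speed}, under the explicit condition $(\mathrm H_M)$. No nondegeneracy such as $f'(0)>0$ is needed. Ignition is necessary for \eqref{eq:conv}, by Lemma \ref{lem:ignite}.

One might expect \eqref{eq:conv} under \eqref{eq:f} alone. This is false, and $c/2$ is the exact threshold. For general $f$ the front is located at $ct+o(t)$, and this error cannot be improved.

\begin{theorem}\label{thm:3}
\begin{enumerate}
\item Assume only \eqref{eq:f}, and let $u$ be a solution of \eqref{eq:model}, \eqref{eq:data} which ignites. For $0<c'<c<c''$ and $Y>0$, we have as $t\to\infty$
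\[
\sup_{0\leq x\leq c't,\ 0\leq y\leq Y}u(t,x,y)\to0,\qquad \inf_{x\geq c''t,\ y\geq0}u(t,x,y)\to1.
\]
\item Let $\ell(t)\to\infty$ with $\ell(t)=o(t)$. There exist times $t_k\to\infty$ and a function $f$, satisfying \eqref{eq:f} and $(\mathrm H_\kappa)$ for every $\kappa>c/2$, such that
\[
\inf_{x\geq ct_k-\ell(t_k),\ y\geq0}u(t_k,x,y)\longrightarrow1
\]
for every solution of \eqref{eq:model}, \eqref{eq:data} with $\inf u_0>0$. In particular \eqref{eq:conv} fails for all these solutions, including those which ignite.
\end{enumerate}
\end{theorem}

The closest earlier work, besides \cite{CMS}, is that of Cabr\'e, C\'onsul and Mand\'e \cite{CCM}. In the ignition case, they prove existence and uniqueness of the wave when $f\in C^{1,\gamma}([0,1])$ and $f'\geq0$ near $0$ (in our notation). The monotonicity is used in their sliding argument. Theorem \ref{thm:1} removes both assumptions, and Theorem \ref{thm:2} gives exponential stability in a class which contains theirs. These two papers do not study the Cauchy problem, and we know of no earlier stability result for \eqref{eq:TW}. For interior reactions, stability is a classical subject: see Fife and McLeod \cite{FM} on the line, and Roquejoffre \cite{R} and Muratov and Novaga \cite{MN2} in cylinders with bounded cross section. The lower bound in \eqref{eq:speed} is the counterpart of the Zeldovich--Frank-Kamenetskii value $\sqrt{2M}$ for interior reactions (see \cite{BNS}).

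Several of our tools come from this literature. The weighted energy and the variational formula for the speed are due to Heinze \cite{H}, and were brought to the half plane in \cite{CCM}. The comparison of two minimizers through their maximum and minimum is used in cylinders in \cite{MN1}. Our barriers follow the pattern of \cite{FM}, and the squeezing iteration follows X.~Chen \cite{Ch}. The usual barriers, which add to the wave a decaying function of $t$, do not work here, because there is no reaction in the bulk to produce that decay. We use instead a corrector which grows behind the front, and whose decay in time is produced by the drift. This is where $c/2$ appears.

The behavior of $v$ ahead of the front is determined in \cite{CMS}. Behind the front, \cite{CCM} proves the lower bound $v(x,0)\geq|x|^{-1/2}/C$ in the ignition case. In the last section we find an equivalent.

\begin{proposition}\label{prop:as}
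Under \eqref{eq:f}, $\int_{-A}^0f(v(x,0))\,dx\sim2\sqrt{cA/\pi}$ as $A\to\infty$. If moreover $f(s)\sim ks^p$ as $s\to0^+$, with $k>0$ and $p\geq1$, then
\[
v(x,0)\sim\Big(\frac{c}{\pi k^2|x|}\Big)^{\frac1{2p}}\qquad\text{as }x\to-\infty.
\]
\end{proposition}

\begin{remark}
We give no rate of convergence in the limiting case $\kappa=c/2$. When $(\mathrm H_{c/2})$ fails, we do not decide whether $u$ still approaches $v$ in a frame which follows the actual position of the front.
\end{remark}

\paragraph{\bf Outline of the paper}
Section \ref{sec:wave} contains the proof of Theorem \ref{thm:1}, in which the existence of a monotone wave is taken from \cite{CMS}. The barriers are built in Section \ref{sec:bar}. Theorems \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:stab} and \ref{sec:sharp}, and Proposition \ref{prop:as} in Section~\ref{sec:last}.

\section{Uniqueness and speed of the wave: Proof of Theorem \ref{thm:1}}\label{sec:wave}

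\subsection{Preliminaries}
From now on we work with the temperature. We set
\[
T=1-u,\qquad \vphi=1-v,\qquad g(s)=f(1-s),\qquad \theta=1-\alpha,\qquad G(s)=\int_0^sg,
\]
and denote by $L\geq1$ a Lipschitz constant of $g$. The boundary condition becomes $-T_y=g(T)$, and a wave solves
\begin{equation}\label{eq:phi}
\Delta\vphi+c\vphi_x=0\ \text{ in }\RR^2_+,\qquad -\vphi_y=g(\vphi)\ \text{ on }\{y=0\},
\end{equation}
with limits $1$ at $x=-\infty$ and $0$ at $x=+\infty$. We write $r=(x^2+y^2)^{1/2}$. For $a\in\RR$, the subscript in $\vphi_a=\vphi(\cdot-a,\cdot)$ denotes a translation. Double integrals are over $\RR^2_+$, and integrals in $dx$ alone are over $\{y=0\}$.

More generally, an \emph{ignition function on $(\theta,m)$}, with $0<\theta<m$, is a Lipschitz function which is positive in this interval and zero elsewhere. Dividing $T$ by $m$ reduces this case to $m=1$, without changing speeds or slopes.

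We use the following standard facts. The Cauchy problem is well posed for bounded data, and the comparison principle holds for bounded weak sub- and supersolutions. Bounded weak solutions of \eqref{eq:phi} are $C^1$ up to $\{y=0\}$ (see \cite{CS} and \cite[Section 4]{CMS}). Since $|g(s)|\leq L|s|$, the corresponding estimate takes the form
\begin{equation}\label{eq:grad}
|\na\vphi(p)|\leq C\sup_{B_1(p)\cap\RR^2_+}|\vphi|.
\end{equation}
In particular, the limits of a wave are locally uniform in $y$. Finally, a bounded solution $h\in C(\overline{\RR^2_+})$ of $\Delta h+ch_x=0$ satisfies
\begin{equation}\label{eq:MP}
\sup h=\sup h(\cdot,0).
\end{equation}
To see this, compare $h$ with $\sup h(\cdot,0)+2\|h\|_\infty\,y/Y$ in the strip $0<y<Y$, and let $Y\to\infty$. By \eqref{eq:MP}, the strong maximum principle and Hopf's lemma, every wave satisfies $0<\vphi<1$.

We also need a quantitative strong comparison principle. Let $\Sigma=(0,1)^2$.

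\begin{lemma}\label{lem:pos}
There is $\gamma=\gamma(L)>0$ such that the difference $h=T_1-T_2$ of two bounded solutions $T_1\geq T_2$ satisfies
\[
h(1,x,y)\geq\gamma e^{-r^2/2}\int_\Sigma h(0,\cdot)\qquad\text{in }\overline{\RR^2_+}.
\]
\end{lemma}
\begin{proof}
Since $h_y\leq Lh$ on $\{y=0\}$, the function $h$ lies above the solution of the heat equation with the same initial value and the Robin condition $h_y=Lh$. With $\Gamma(z)=(4\pi)^{-1/2}e^{-z^2/4}$, the kernel of that problem at time $1$ is
\[
\Gamma(x-x')\Big[\Gamma(y-y')+\Gamma(y+y')-2L\int_0^\infty e^{-Ls}\Gamma(y+y'+s)\,ds\Big].
\]
The bracket is at least $2\big(1-L\int_0^\infty e^{-Ls-s^2/4}ds\big)\Gamma(y+y')$, and the constant is positive. It remains to integrate over $(x',y')\in\Sigma$.
\end{proof}

For $c>0$, let $W^c=\erfc(\sqrt c\,U)$. By \cite[Section 2]{CMS}, or by direct computation, $\Delta W^c+cW^c_x=0$ in $\RR^2_+$, and on $\{y=0\}$ we have
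\begin{equation}\label{eq:W}
W^c=1\ \text{ and }\ -W^c_y=\sqrt{\frac{c}{\pi|x|}}\quad\text{for }x<0,\qquad W^c_y=0\quad\text{for }x>0.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $\vphi$ be a wave with speed $c>0$. If $\vphi(x,0)\leq\theta$ for $x\geq0$, then $\vphi\leq W^c$. If in addition $\vphi(x,0)\geq\theta$ for $x\leq0$, then $\vphi\geq\theta W^c$. In any case,
\begin{equation}\label{eq:decay}
\vphi+|\na\vphi|\leq Ce^{-c(r+x)/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $h=\vphi-W^c$ in the first case and $h=\theta W^c-\vphi$ in the second. Then $h(x,0)\leq0$ for $x\leq0$ and $h(+\infty,0)=0$. If $\sup h>0$, then by \eqref{eq:MP} this supremum is attained at a point $(x,0)$ with $x>0$. There $h_y=0$, which contradicts Hopf's lemma. A translate of any wave satisfies the first hypothesis, so \eqref{eq:decay} follows from $\erfc(z)\leq e^{-z^2}$, $U^2=(r+x)/2$ and \eqref{eq:grad}.
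\end{proof}

\subsection{Every wave is a minimizer}
For $b\geq0$, let
\[
E_b(w)=\frac12\iint e^{bx}|\na w|^2-\int e^{bx}G(w)\,dx.
\]
For $b>0$, this is a $C^1$ functional on the space $\mathcal H_b$ of functions with $\iint e^{bx}(w^2+|\na w|^2)<\infty$, in which $C_c^\infty(\overline{\RR^2_+})$ is dense. We define
\begin{equation}\label{eq:Lambda}
\Lambda(g)=\sup_{w\in\mathcal H_1\setminus\{0\}}\frac{2\int e^xG(w)\,dx}{\mathcal D(w)}\in(0,\infty],\qquad \mathcal D(w)=\iint e^x|\na w|^2.
\end{equation}
Since $E_b(w(b\,\cdot))=\frac12\mathcal D(w)-\frac1b\int e^xG(w)\,dx$, we have
\begin{equation}\label{eq:sign}
E_b\geq0\text{ on }\mathcal H_b\quad\Longleftrightarrow\quad b\geq\Lambda(g).
\end{equation}
Both \eqref{eq:Lambda} and \eqref{eq:sign} also make sense for a sum of ignition functions, and $\Lambda$ is non-decreasing in $g$.

\begin{lemma}\label{lem:sub}
Let $b\geq0$, and assume that $E_b(\zeta)<0$ for some $\zeta\in H^1$ supported in a closed half disc $\overline{B_R^+}$. Then there is a continuous function $w$ supported in $\overline{B_R^+}$, with $0\leq w<1$ and $\max w(\cdot,0)>\theta$, such that $w(x-bt,y)$ is a weak subsolution.
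\end{lemma}
\begin{proof}
Minimize $E_b$ among the functions of $H^1(B_R^+)$ which vanish on the circular part of the boundary. A minimizer $w$ exists because $G$ is bounded, and by truncation we may take $0\leq w\leq1$. It solves \eqref{eq:phi} in $B_R^+$ with speed $b$. Its even reflection solves $\Delta w+bw_x=-\pa_y\big(\mathrm{sign}(y)g(w(x,0))\big)$ in the disc with zero boundary values, so it is continuous up to the boundary. The strong maximum principle and Hopf's lemma give $w<1$, and $E_b(w)<0$ gives $\max w(\cdot,0)>\theta$. Since $w\geq0$ and $g(0)=0$, its extension by zero is a weak subsolution.
\end{proof}

\begin{proposition}\label{prop:min}
Every wave $\vphi$ has speed $c=\Lambda(g)$ and satisfies $E_c(\vphi)=0=\min_{\mathcal H_c}E_c$. It is unique up to translation, and $\vphi_x<0$ in $\overline{\RR^2_+}$.
\end{proposition}
\begin{proof}
Let $0<b<\Lambda(g)$. By \eqref{eq:sign} and density, Lemma \ref{lem:sub} applies. We have $w_a\leq\vphi$ for $a$ negative enough, and so $w_a(x-bt,y)\leq\vphi(x-ct,y)$ for all $t>0$. As $\vphi(+\infty,0)=0$, this forces $c\geq b$. Hence $c\geq\Lambda(g)>0$.

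By \eqref{eq:decay}, all the translates $\vphi_a$ belong to $\mathcal H_c$ and are critical points of $E_c$. Testing the equations of $\vphi$ and $\vphi_a$ with $\vphi_a-\vphi$, we get
\[
E_c(\vphi_a)-E_c(\vphi)=\int e^{cx}\Big[\frac{g(\vphi_a)+g(\vphi)}2(\vphi_a-\vphi)-G(\vphi_a)+G(\vphi)\Big]dx.
\]
The bracket is bounded by $L(\vphi_a-\vphi)^2$, so the right hand side is $O(a^2)$ as $a\to0$, by \eqref{eq:decay}. The left hand side equals $(e^{ca}-1)E_c(\vphi)$. Therefore $E_c(\vphi)=0$. This says that the quotient in \eqref{eq:Lambda} equals $c$ for $w=\vphi(\cdot/c)$. Thus $c=\Lambda(g)$, and $\vphi$ is a minimizer by \eqref{eq:sign}.

Let now $\vphi,\tilde\vphi$ be two waves, translated so that both equal $\theta$ at the origin. We have
\[
E_c(\max(\vphi,\tilde\vphi))+E_c(\min(\vphi,\tilde\vphi))=E_c(\vphi)+E_c(\tilde\vphi)=0.
\]
So $\max(\vphi,\tilde\vphi)$ is a minimizer too, and it solves \eqref{eq:phi}. The function $h=\max(\vphi,\tilde\vphi)-\vphi\geq0$ solves $\Delta h+ch_x=0$, with $h=h_y=0$ at the origin. Hopf's lemma gives $h\equiv0$, that is $\tilde\vphi\leq\vphi$. By symmetry $\tilde\vphi=\vphi$.

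In particular $\vphi$ is the wave of \cite{CMS}. So $\vphi_x\leq0$, and $\vphi_x<0$ for $y>0$ by the strong maximum principle. To include $y=0$, apply Lemma \ref{lem:pos} to $\vphi_a(x-ct,y)$ and $\vphi(x-ct,y)$, divide by $a$ and let $a\to0^+$.
\end{proof}

We normalize the wave by $\vphi(0,0)=\theta$. Lemma \ref{lem:decay} then gives \eqref{eq:profile}.

\subsection{Estimates on the speed}
The next lemma contains \eqref{eq:speed}, and so completes the proof of Theorem \ref{thm:1}.

\begin{lemma}\label{lem:speed}
We have $2M<\Lambda(g)<2\int_0^\infty g(s)s^{-2}ds$. For any two ignition functions,
\begin{equation}\label{eq:lip}
|\Lambda(g)-\Lambda(\tilde g)|\leq2\int_0^\infty\frac{|g(s)-\tilde g(s)|}{s^2}\,ds.
\end{equation}
\end{lemma}
\begin{proof}
Since $|\na U|^2=1/(4r)$, we have $e^x|\na W^1|^2=e^{-r}/(\pi r)$, and so $\mathcal D(W^1)=1$. Moreover $G(W^1(x,0))$ equals $M$ for $x\leq0$ and is positive for small $x>0$. Taking $w=W^1$ in \eqref{eq:Lambda} gives the lower bound.

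Next, let $w=\vphi(\cdot/c)$, which attains the supremum in \eqref{eq:Lambda}. We claim that
\[
P(s):=\frac1{\mathcal D(w)}\int_{\{w(x,0)>s\}}e^x\,dx<\frac1{s^2}\qquad\text{for all }s>0.
\]
The set of integration is empty or a half line. As $P$ is unchanged when $w$ is translated, we may assume that it is $(-\infty,0)$, so that $P(s)=1/\mathcal D(w)$. The Cauchy--Schwarz inequality, Green's formula and \eqref{eq:W} give
\[
\mathcal D(w)^{1/2}\geq\iint e^x\,\na W^1\cdot\na w=\int_{-\infty}^0\frac{e^x\,w(x,0)}{\sqrt{\pi|x|}}\,dx>s,
\]
which is the claim. By Fubini's theorem, $\Lambda(g)=2\int_0^\infty gP\,ds$, and the upper bound follows. Using $w$ as a test function for $\tilde g$, we also get $\Lambda(\tilde g)\geq2\int_0^\infty\tilde gP\,ds$. Subtracting, and then exchanging $g$ and $\tilde g$, we obtain \eqref{eq:lip}.
\end{proof}

\section{Construction of sub- and supersolutions}\label{sec:bar}

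We first record the criterion for ignition announced in the introduction. In this section and the next, solutions take their values in $[0,1]$.

\begin{lemma}\label{lem:ignite}
For each $m\in(\theta,1]$ there is $R$ such that, if $T(0,\cdot)\geq m$ on a half disc of radius $R$ centered on $\{y=0\}$, then $T(t,\cdot)\to1$ locally uniformly.
\end{lemma}
\begin{proof}
Take an ignition function $\underline g\leq g$ on $(\theta,m)$, and a smooth $\zeta$ supported in the unit disc and equal to $m$ near $0$. In the energy $E_0(\zeta(\cdot/R))$ associated with $\underline g$, the first term is independent of $R$ and the second is proportional to $R$. So Lemma \ref{lem:sub} applies for large $R$. It gives a stationary subsolution $w<m$ for $\underline g$, hence for $g$. The solution starting from $w$ increases, locally uniformly, to a steady state with values in $[0,1]$. The even reflection of this state is bounded and superharmonic in $\RR^2$, so it is constant. The constant is a zero of $g$ larger than $\theta$, so it equals $1$. We conclude by comparison.
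\end{proof}

In the rest of this section and in Section \ref{sec:stab}, we assume $(\mathrm H_\kappa)$ with $\kappa\leq c/2$. Replacing $T$ by $T(4t/c^2,2x/c,2y/c)$ multiplies $g$ and $\kappa$ by $2/c$. We may therefore assume that
\[
c=2,\qquad 0<\kappa\leq1,
\]
and also that $0<\lambda<1$ in \eqref{eq:data}. We set
\[
j=\begin{cases}0&\text{if }\kappa<1,\\1&\text{if }\kappa=1,\end{cases}\qquad\quad \psi=-\vphi_x>0,\qquad \mathcal A=-\Delta-2\pa_x .
\]
Fix $R\geq2$ such that $\vphi(x,0)\leq\theta/2$ for $x\geq R$ and $1-\vphi(x,0)\leq\kappa\rho/(2L)$ for $x\leq-R$. For $p=\vphi(x,0)$ with $x\leq-R$, we have
\begin{equation}\label{eq:secant}
g(p+s)-g(p)\leq\kappa s,\qquad g(p)-g(p-s)\leq\kappa s\qquad\text{for all }s\geq0.
\end{equation}
Indeed, $g(s)-\kappa s$ is non-increasing on $[1-\rho,\infty)$. This gives the first inequality, and the second one for $s\leq\rho/2$. For $s>\rho/2$, we use $g\geq0$ and $g(p)\leq L(1-p)\leq\kappa\rho/2$.

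We now build the corrector. We write $x_-=\max(-x,0)$.

\begin{lemma}\label{lem:Q}
There exist $Q\in C^\infty(\overline{\RR^2_+})$, a compact set $K\subset\overline{\RR^2_+}$ and constants $\nu_1,C_1>0$ such that:
\begin{enumerate}
\item $e^{-\lambda x}\leq Q\leq C_1(1+e^{-2x})$ and $|Q_x|\leq C_1Q$;
\item $\mathcal AQ\geq\nu_1(1+x_-)^{-2j}Q-C_1\mathbf 1_K$;
\item on $\{y=0\}$, we have $-Q_y\geq\kappa Q$ for $x\leq-R$, $-Q_y\geq LQ$ for $|x|\leq R$, and $-Q_y\geq0$ for $x\geq R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi(x)\in[0,1]$ be smooth, equal to $1$ for $x\leq-2$ and to $0$ for $x\geq-1$. Set
\[
\tilde Q=e^{-\lambda x}+\chi(x)(Z_1+Z_2),\qquad Z_1=|x|^{j/2}e^{-x-\kappa y},\qquad Z_2=e^{-\lambda x-2y}.
\]
We have $\mathcal Ae^{-\lambda x}\geq\lambda e^{-\lambda x}$ and $\mathcal AZ_2\geq-4Z_2$. For $x\leq-2$ and some $\nu_0>0$,
\[
\mathcal AZ_1=\Big(1-\kappa^2+\frac j{4x^2}\Big)Z_1\geq2\nu_0|x|^{-2j}Z_1.
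\]
Since $Z_2\leq e^{(1-\lambda)x}Z_1$ there, we can find $R_1\geq2$ such that $5Z_2\leq\nu_0|x|^{-2j}Z_1$ for $x\leq-R_1$. Hence
\[
\mathcal A\tilde Q\geq\lambda e^{-\lambda x}+\nu_0|x|^{-2j}Z_1+Z_2\qquad\text{for }x\leq-R_1.
\]
For $x\geq-1$, we have $\mathcal A\tilde Q\geq\lambda\tilde Q$. In the strip $-R_1\leq x\leq-1$, the function $\chi(Z_1+Z_2)$ and its derivatives tend to $0$ as $y\to\infty$, so $\mathcal A\tilde Q\geq\frac\lambda2\tilde Q$ for large $y$. Thus $\tilde Q$ satisfies (2), and it clearly satisfies (1).

On $\{y=0\}$ we have $-\tilde Q_y\geq0$ everywhere, and
\[
-\tilde Q_y=\kappa Z_1+2e^{-\lambda x}\geq\kappa\tilde Q\qquad\text{for }x\leq-2.
\]
Let $\zeta\geq0$ be smooth and compactly supported, with $\zeta_y(x,0)=0$ for all $x$ and $\zeta(x,0)=1$ for $|x|\leq R$. Then
\[
Q=\tilde Q+N\zeta e^{-(L+1)y},\qquad N=L\max_{|x|\leq R}\tilde Q(x,0),
\]
satisfies (3). It still satisfies (1) and (2), with larger $K$ and $C_1$.
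\end{proof}

From (1) and \eqref{eq:decay}, we deduce
\begin{equation}\label{eq:ratio}
Q_a\leq e^{C_1|a|}Q,\qquad \vphi+\psi\leq Ce^{-\lambda r}Q.
\end{equation}

When $j=1$, the gain in (2) degenerates as $x\to-\infty$. However, a barrier $\vphi\pm qQ$ only has to be checked where $qQ<1$, and there $x_-\leq|\log q|/\lambda$. This leads to the following statement, in which
\[
\omega(\eps)=\eps|\log\eps|^{2j}.
\]

\begin{proposition}\label{prop:bar}
There exist $\eps_0,\mu,C>0$ with the following property. Let $0<\eps\leq\eps_0$, and let $q$ solve
\[
q'=-\mu\,q\,|\log q|^{-2j},\qquad q(0)=\eps,
\]
so that $q$ decreases to $0$. If $T(0,\cdot)\leq\vphi+\eps Q$, then for all $t\geq0$
\[
T(t,x+2t,y)\leq\vphi(x-C\omega(\eps),y)+Cq(t)Q(x,y).
\]
If $T(0,\cdot)\geq\vphi-\eps Q$, then for all $t\geq0$
\[
T(t,x+2t,y)\geq\vphi(x+C\omega(\eps),y)-Cq(t)Q(x,y).
\]
\end{proposition}
\begin{proof}
Let $\mu=\nu_1\lambda^2/8$ and $N=C_1/\min_K\psi$. Choose $\eps_0\leq e^{-2}$ such that $C_1N\omega(\eps_0)\leq\mu$ and $\eps_0Q(x,0)\leq\theta/2$ for $x\geq R$. Define
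\[
\sigma(t)=N\int_0^tq\leq\frac N\mu\int_0^\eps|\log s|^{2j}ds\leq C\omega(\eps)
\]
and
\[
T^\pm(t,x,y)=\vphi(\xi,y)\pm q(t)Q(\xi,y),\qquad \xi=x-2t\mp\sigma(t).
\]
We claim that $\min(T^+,1)$ is a supersolution and that $\max(T^-,0)$ is a subsolution. Near a point where $qQ\geq1$, they are the constant solutions $1$ and $0$. It is thus enough to check the inequalities for $T^\pm$ in the open set $\{qQ<1\}$.

In this set $1+\xi_-\leq2|\log q|/\lambda$, so that $\mathcal AQ\geq2\mu|\log q|^{-2j}Q-C_1\mathbf 1_K$. Therefore
\begin{align*}
\pm(\pa_t-\Delta)T^\pm&=\sigma'\psi+q'Q+q\mathcal AQ\mp q\sigma'Q_x\\
&\geq q\,(N\psi-C_1\mathbf 1_K)+q\,\big(\mu|\log q|^{-2j}-C_1Nq\big)Q\ \geq\ 0.
\end{align*}
On $\{y=0\}$, the required inequality is
\[
-qQ_y\geq\pm\big(g(\vphi\pm qQ)-g(\vphi)\big).
\]
The right hand side is at most $\kappa qQ$ for $\xi\leq-R$, by \eqref{eq:secant}. It is at most $LqQ$ for $|\xi|\leq R$, and it vanishes for $\xi\geq R$. So Lemma \ref{lem:Q} (3) gives the claim. The proposition follows from the comparison principle, the monotonicity of $\vphi$ and \eqref{eq:ratio}.
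\end{proof}

These barriers apply to the solutions of Theorem \ref{thm:2}. First, \eqref{eq:data} and $Q\geq e^{-\lambda x}$ imply
\begin{equation}\label{eq:up}
T(0,\cdot)\leq\vphi_b+\eps_0Q_b\qquad\text{for $b$ large}.
\end{equation}
Next, the set $\{\vphi\geq\eps_0Q\}$ is compact by \eqref{eq:ratio}, and $\vphi<1$. So if $T$ ignites, there is $t_0$ such that
\begin{equation}\label{eq:low}
T(t_1,\cdot)\geq\vphi-\eps_0Q\qquad\text{for all }t_1\geq t_0.
\end{equation}
We state a first consequence in the original scale.

\begin{corollary}\label{cor:spread}
Assume $(\mathrm H_{c/2})$.
\begin{enumerate}
\item If \eqref{eq:data} holds and $c''>c$, then $\sup_{x\geq c''t,\,y\geq0}T(t,x,y)\to0$.
\item If $T$ ignites, then for all $\eta,Y>0$ there is $A$ such that, for large $t$, we have $T\geq1-\eta$ in $\{0\leq x\leq ct-A,\ 0\leq y\leq Y\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $c=2$. Part (1) follows from \eqref{eq:up} and Proposition \ref{prop:bar}, since $Q_b$ is bounded in $\{x\geq0\}$. For (2), let $A>0$ and $0\leq x\leq2(t-t_0)-A$. Starting the lower barrier from \eqref{eq:low} at time $t_1=t-(x+A)/2$, we get
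\[
T(t,x,y)\geq\vphi(C-A,y)-Cq(x/2)\,Q(-A,y).
\]
Fix $A$ so that the first term exceeds $1-\eta/2$ for $y\leq Y$. Then fix $X$ so that the second is smaller than $\eta/2$ for $x\geq X$. For $0\leq x\leq X$, we use the fact that $T$ ignites.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:stab}

We keep the normalization $c=2$, and set $S(t,x,y)=T(t,x+2t,y)$. We denote by $\mathcal T(a,d,\eps)$ the set of functions $h$ such that
\[
\vphi_a-\eps Q_a\leq h\leq\vphi_{a+d}+\eps Q_a\qquad\text{in }\RR^2_+.
\]
By \eqref{eq:up}, \eqref{eq:low}, Proposition \ref{prop:bar} and \eqref{eq:ratio}, there is a pair $(a,d)=(a_0,d_0)$, with $d_0>0$, for which
\begin{equation}\label{eq:trap}
\text{for every $\eps>0$,}\quad S(t)\in\mathcal T(a,d,\eps)\quad\text{for all large }t.
\end{equation}
We first shrink the gap $d$ to zero, and then extend the convergence behind the front.

\subsection{Convergence in the moving frame}

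\begin{lemma}\label{lem:squeeze}
For each $d\in(0,d_0]$ there exist $\vartheta\in(0,1/4]$, $\eps>0$ and a function $\eps'(\tau)$ tending to $0$ as $\tau\to\infty$, with the following property. If $S(t_1)\in\mathcal T(a,d,\eps)$, there is $a'$ with $|a'-a|\leq2\vartheta d$ such that
\[
S(t_1+\tau)\in\mathcal T\big(a',(1-\vartheta)d,\eps'(\tau)\big)\qquad\text{for all }\tau\geq1.
\]
The number $\vartheta$ is bounded away from $0$ when $d$ is. If $j=0$, then $\vartheta$ and $\eps/d$ do not depend on $d$, and $\eps'(\tau)=C\eps e^{-\mu\tau}$ with $C$ independent of $d$.
\end{lemma}
\begin{proof}
We may take $a=0$ and $t_1=0$. The positive constants $C,\gamma_1,\gamma_2$ below may depend on $d_0$, but not on $d$, $\eps$ or the radius $r_0$ introduced later. All translations remain bounded in terms of $d_0$, so by \eqref{eq:ratio} the corresponding translates of $Q$ are comparable.

Let $S^+$ and $S^-$ be the solutions, written in the moving frame, with initial values $\min(\vphi_d+\eps Q,1)$ and $\max(\vphi-\eps Q,0)$. Then $S^-\leq S\leq S^+$. If $C\eps\leq\eps_0$, Proposition \ref{prop:bar} gives
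\begin{equation}\label{eq:one}
\vphi_{-C\omega(\eps)}-C\eps Q\leq S^-(1),\qquad S^+(1)\leq\vphi_{d'}+C\eps Q,\qquad d'=d+C\omega(\eps).
\end{equation}
Since $\psi>0$, we have $\int_\Sigma(S^+-S^-)(0)\geq\int_\Sigma(\vphi_d-\vphi)\geq d/C$. One of the functions $(S^+-S)(0)$ and $(S-S^-)(0)$ carries at least half of this integral. Suppose that it is the first. By Lemma \ref{lem:pos},
\begin{equation}\label{eq:gain}
S(1)\leq S^+(1)-\gamma_1d\,e^{-r^2}.
\end{equation}

Fix $\gamma_2\leq1/4$ with $2\gamma_2\|\psi\|_\infty\leq\gamma_1$. For $r_0\geq1$ to be chosen, set
\[
\vartheta=\gamma_2e^{-r_0^2},\qquad \eps=\vartheta d\,e^{-\lambda r_0}.
\]
By the mean value theorem and \eqref{eq:ratio},
\[
\vphi_{d'}-\vphi_{d'-2\vartheta d}\leq
\begin{cases}
\gamma_1d\,e^{-r^2}&\text{for }r\leq r_0,\\
C\eps Q&\text{for }r\geq r_0.
\end{cases}
\]
Together with \eqref{eq:one} and \eqref{eq:gain}, this yields
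\[
\vphi_{-C\omega(\eps)}-C\eps Q\leq S(1)\leq\vphi_{d'-2\vartheta d}+C\eps Q.
\]
We apply Proposition \ref{prop:bar} again from time $1$. For a constant $C_2$ of the same kind, and provided $C_2\eps\leq\eps_0$, we obtain
\[
\vphi_{-C_2\omega(\eps)}-\eps'(\tau)Q\leq S(\tau)\leq\vphi_{d-2\vartheta d+C_2\omega(\eps)}+\eps'(\tau)Q\qquad\text{for }\tau\geq1,
\]
with $\eps'$ as in the statement. Now
\[
\frac{\omega(\eps)}{\vartheta d}=e^{-\lambda r_0}|\log\eps|^{2j}\leq Ce^{-\lambda r_0}\big(r_0^2+|\log d|\big)^{2j}.
\]
We can thus choose $r_0$ so large that $C_2\omega(\eps)\leq\vartheta d/2$ and $C_2\eps\leq\eps_0$. This choice is uniform for $d$ bounded away from $0$, and it is independent of $d$ if $j=0$. After multiplying $\eps'$ by a constant, the conclusion holds with $a'=-\vartheta d/2$.

In the other case, the same argument moves the lower wave forward by $2\vartheta d$, and the conclusion holds with $a'=3\vartheta d/2$.
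\end{proof}

Starting from $(a_0,d_0)$, the lemma produces pairs $(a_n,d_n)$ which all satisfy \eqref{eq:trap}, with
\[
d_{n+1}=(1-\vartheta(d_n))\,d_n,\qquad |a_{n+1}-a_n|\leq2(d_n-d_{n+1}).
\]
The lower bound on $\vartheta$ forces $d_n\to0$. Hence $a_n$ converges to some $x_0$, and $|a_n-x_0|\leq2d_n$. Since $\psi\leq CQ$, we conclude that
\begin{equation}\label{eq:weighted}
\mathcal N(t):=\sup_{\RR^2_+}\frac{|S(t)-\vphi_{x_0}|}{Q}\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}

If $j=0$, write $\eps=\eta d$ in Lemma \ref{lem:squeeze}. Fix $\tau_0\geq1$ with $Ce^{-\mu\tau_0}\leq1-\vartheta$, and $t_1$ such that $S(t)\in\mathcal T(a_0,d_0,\eta d_0)$ for $t\geq t_1$. Applying the lemma at the times $t_1+n\tau_0$, we get
\[
S(t)\in\mathcal T(a_n,d_n,\eta d_n)\quad\text{for }t\geq t_1+n\tau_0,\qquad d_n=(1-\vartheta)^nd_0.
\]
So $\mathcal N(t)\leq Ce^{-\mu_1t}$ for $t\geq t_1$ and some $\mu_1>0$. As $Q\leq Ce^{\mu_1t/2}$ for $x\geq-\mu_1t/4$, this proves \eqref{eq:exp}.

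\subsection{Convergence behind the front}
It remains to prove \eqref{eq:conv}, and we may assume $\delta<2$. The function $z(s,x,y)=T(s,x,y)-\vphi(x-2s-x_0,y)$ solves the heat equation, and $|z|\leq1$. By \eqref{eq:weighted}, it tends to $0$ uniformly in $\{x\geq2s-A\}$, for each $A$. Combining this with Corollary \ref{cor:spread} (2) and $\vphi(-\infty,0)=1$, we find
\[
\sup_{x\geq2s,\ y\geq0}|z(s,x,y)|+\sup_{x\geq0}|z(s,x,0)|\longrightarrow0\qquad\text{as }s\to\infty.
\]
For large $t$, consider the region $\{\delta t/4\leq s\leq t,\ x\geq\delta t/2,\ y\geq0\}$. On its faces $s=\delta t/4$ and $y=0$, we have $|z|\leq o(1)$ as $t\to\infty$. On the face $x=\delta t/2$, we have $|z|\leq1$. The maximum principle gives
\[
|z(s,x,y)|\leq o(1)+\erfc\Big(\frac{x-\delta t/2}{2\sqrt s}\Big)
\]
in this region. Taking $s=t$ and $x\geq\delta t$ yields \eqref{eq:conv}, and Theorem \ref{thm:2} is proved.

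\section{General nonlinearities: Proof of Theorem \ref{thm:3}}\label{sec:sharp}

We drop the normalization $c=2$. For a bounded interval $I$, we denote by $\Theta_I(s)=\mathrm{dist}(s,\RR\setminus I)$ the tent function on $I$.

\subsection{The spreading speed}
For small $\eta>0$, let
\[
\overline g=g+\eta\,\Theta_{(\theta,2)},\qquad \underline g(s)=\min\big(g(s),\,L(1-\eta-s)_+\big).
\]
These are ignition functions on $(\theta,2)$ and $(\theta,1-\eta)$, with $\underline g\leq g\leq\overline g$. Each is decreasing near the right end of its interval, so Corollary \ref{cor:spread} applies to both. By \eqref{eq:lip}, their speeds tend to $c$ as $\eta\to0$.

The function $T$ lies below the solution for $\overline g$ with the same initial value. So Corollary \ref{cor:spread} (1) gives the second limit in Theorem \ref{thm:3} (1). Next, let $\underline T$ be the solution for $\underline g$ starting from $(1-\eta)\mathbf 1_{B_R^+}$. For large $R$, it tends to $1-\eta$ locally uniformly, by Lemma \ref{lem:ignite}. Since $T$ ignites, $T(t_1+\cdot)\geq\underline T$ for some $t_1$. If $\eta$ is small, Corollary \ref{cor:spread} (2) then shows that $T\geq1-2\eta$ in $\{0\leq x\leq c't,\ 0\leq y\leq Y\}$ for large $t$. This gives the first limit.

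\subsection{Optimality of the constant $c/2$}
The counterexample rests on the following observation. An additional reaction above the burnt state, however small, increases the speed as soon as its slope exceeds half of that speed.

\begin{lemma}\label{lem:bump}
Let $g$ be an ignition function on $(\theta,m)$, with speed $c$. If $\kappa>c/2$ and $m'>m$, then $\Lambda(g+\kappa\Theta_{(m,m')})>c$.
\end{lemma}
\begin{proof}
There is a non-negative $\zeta\in C_c^\infty(\overline{\RR^2_+})$ such that
\begin{equation}\label{eq:unstable}
\iint e^{cx}|\na\zeta|^2<\kappa\int e^{cx}\zeta^2\,dx.
\end{equation}
Indeed, for $\zeta=e^{-cx/2}h$ the two integrals become $\iint(|\na h|^2+\frac{c^2}4h^2)$ and $\int h^2dx$. If $h=e^{-cy/2}\chi(x/n)\chi(y/n)$, where $\chi\geq0$ is a cutoff function equal to $1$ near $0$, their ratio tends to $c/2$ as $n\to\infty$.

Let $\vphi$ be the wave for $g$. Let $\tilde E_c$ be the energy for $g+\kappa\Theta_{(m,m')}$, and $B(s)=\kappa\int_0^s\Theta_{(m,m')}$. Fix $\eps>0$ with $\eps\zeta\leq(m'-m)/2$. We use $E_c(\vphi_a)=0$, the equation for $\vphi_a$ and the monotonicity of $G$ to get
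\[
\tilde E_c(\vphi_a+\eps\zeta)\leq\eps\int e^{cx}g(\vphi_a)\zeta\,dx+\frac{\eps^2}2\iint e^{cx}|\na\zeta|^2-\int e^{cx}B(\vphi_a+\eps\zeta)\,dx.
\]
As $a\to+\infty$, we have $\vphi_a\to m$ uniformly on the support of $\zeta$. Since $g(m)=0$ and $B(m+\eps\zeta)=\kappa\eps^2\zeta^2/2$, the right hand side has a negative limit, by \eqref{eq:unstable}. We conclude with \eqref{eq:sign}.
\end{proof}

We now stack infinitely many such tents, and join them by reactions so weak that the solution needs a very long time to pass from one to the next. Let
\[
m_k=1-\alpha2^{-k},\qquad I_k=(m_k,m_{k+1}),\qquad J_k=\big(m_k-\alpha2^{-k-2},\,m_k+\alpha2^{-k-2}\big).
\]
Thus $m_0=\theta$, and the intervals $J_k$ are disjoint. We set $g_1=\Theta_{I_0}$ and, for $k\geq1$,
\[
c_k=\Lambda(g_k),\qquad \kappa_k=\frac{c_k}2+\frac1k,\qquad g_{k+1}=g_k+\kappa_k\Theta_{I_k}+\eta_k\Theta_{J_k},
\]
where the numbers $\eta_k\in(0,1/k]$ will be chosen below. Each $g_k$ is an ignition function on $(\theta,m_k)$ and is decreasing near $m_k$.

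By \eqref{eq:lip}, $c_k\leq c_{k+1}\leq c_k+C4^{-k}(c_k+1)$, with $C=C(\alpha)$. So the $c_k$ are bounded, and the $g_k$ have a common Lipschitz constant $L$ which does not depend on the choice of the $\eta_k$. Their limit $g$ is an ignition function on $(\theta,1)$, and its speed is $c=\lim c_k$, again by \eqref{eq:lip}. On $I_k$ we have $g'\leq\kappa_k+1/k$, and this bound tends to $c/2$. Therefore $f(s)=g(1-s)$ satisfies \eqref{eq:f} and $(\mathrm H_\kappa)$ for every $\kappa>c/2$.

Suppose that $\eta_1,\dots,\eta_{k-1}$, and hence $g_k$, have been chosen. By Lemma \ref{lem:bump},
\[
2\delta_k:=\Lambda(g_k+\kappa_k\Theta_{I_k})-c_k>0.
\]
Whatever the later choices, $c\geq c_k+2\delta_k$. Let $T_k\leq m_k$ be the solution for $g_k$ with initial value $\min(m_k,ke^{-x/k})$. By Corollary \ref{cor:spread} (1) and $\ell(t)=o(t)$, there is $t_k\geq k$ such that
\[
\ell(t_k)\leq\delta_kt_k\qquad\text{and}\qquad T_k(t_k,x,y)\leq\frac1k\quad\text{for }x\geq(c_k+\delta_k)t_k.
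\]
We take $\eta_k=k^{-1}e^{-(L+1)^2t_k}$. This completes the definition of $g$.

On $[0,m_k]$ we have $g\leq g_k+\eta_k$. The function $p=\eta_ke^{(L+1)^2t-(L+1)y}$ solves the heat equation, and on $\{y=0\}$
\[
-\pa_y(T_k+p)=g_k(T_k)+(L+1)p\geq g(T_k)+Lp\geq g(T_k+p).
\]
So $T_k+p$ is a supersolution for $g$. Let now $T$ be a solution for $g$ with $\sup T(0,\cdot)<1$ and $T(0,\cdot)\leq Ce^{-\lambda x}$. For all large $k$ we have $T(0,\cdot)\leq T_k(0,\cdot)$, and so $T\leq T_k+p$. Since $ct_k-\ell(t_k)\geq(c_k+\delta_k)t_k$, we obtain
\[
T(t_k,x,y)\leq\frac2k\qquad\text{for }x\geq ct_k-\ell(t_k),\ y\geq0.
\]
Some of these solutions ignite, by Lemma \ref{lem:ignite}. Theorem \ref{thm:3} is proved.

\section{Asymptotic behavior of $v$ behind the front}\label{sec:last}

We finally prove Proposition \ref{prop:as}. For $0<b<c$, the function $h=e^{bx-\sqrt{b(c-b)}\,y}$ solves the adjoint equation $\Delta h-ch_x=0$. By \eqref{eq:decay}, the product $h\,(\vphi+|\na\vphi|)$ decays exponentially as $r\to\infty$. Green's formula therefore gives
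\[
\int e^{bx}g(\vphi)\,dx=\sqrt{b(c-b)}\int e^{bx}\vphi\,dx.
\]
As $b\to0^+$, we have $b\int e^{bx}\vphi\,dx\to1$. Since $g(\vphi(x,0))=0$ for $x\geq0$, it follows that
\[
\int_0^\infty e^{-bs}f(v(-s,0))\,ds\sim\sqrt{c/b}\qquad\text{as }b\to0^+.
\]
We use Karamata's Tauberian theorem \cite[XIII.5]{F} in the following form. If $F\geq0$ and $\int_0^\infty e^{-bs}F(s)\,ds\sim b^{-1/2}$ as $b\to0^+$, then $\int_0^AF\sim2\sqrt{A/\pi}$ as $A\to\infty$. If $F$ is also monotone, then $F(s)\sim(\pi s)^{-1/2}$.

The first statement of the proposition follows with $F(s)=c^{-1/2}f(v(-s,0))$. If $f(s)\sim ks^p$, the monotone function $c^{-1/2}k\,v(-s,0)^p$ is equivalent to $F(s)$ as $s\to\infty$, so its Laplace transform is also equivalent to $b^{-1/2}$. Hence
\[
k\,v(x,0)^p\sim\sqrt{\frac c{\pi|x|}}\qquad\text{as }x\to-\infty,
\]
which is the second statement.

\end{document}
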